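\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[The L$^*$-algebra of a Riemannian symmetric space]
{A short construction of the L$^*$-algebra of a Riemannian symmetric space
with fixed-sign curvature operator}
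\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Duchesne attached an L$^*$-algebra to each simply-connected Riemannian
symmetric space, possibly of infinite dimension, whose curvature operator has a
fixed sign. We give a short proof of this theorem, in which no isometry is
constructed and simple connectedness is not needed. The main step is a bound for
the Lie bracket, which holds because a bounded convex sequence is nonincreasing.
We then recover the classification of these spaces by a single argument for
both signs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetric spaces and L$^*$-algebras}
Since \'E.~Cartan, Riemannian symmetric spaces have been studied through
semisimple Lie algebras. In infinite dimension, a good substitute for these
algebras is the class of L$^*$-algebras, which are Lie algebras and Hilbert
spaces at the same time (Definition~\ref{def:L}). The separable ones were
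classified by J.~R.~Schue \cite{Sch60,Sch61} over $\C$, and by
V.~K.~Balachandran \cite{Bal}, P.~de~la~Harpe \cite{dlH71} and I.~Unsain
\cite{Uns} over $\R$. B.~Duchesne \cite{Duc} showed how to pass from a symmetric
space to an L$^*$-algebra. Our purpose is to simplify this passage.

Riemannian manifolds are connected and modeled on real Hilbert spaces. Such a
manifold $(M,g)$ is \emph{symmetric} if each $x\in M$ is fixed by an isometry
$\sigma_x$ with $d_x\sigma_x=-\Id$. The sign of the Riemann tensor $R$ is chosen
so that an orthonormal pair $X,Y$ has sectional curvature $-R(X,Y,X,Y)$. The
curvature operator has a \emph{fixed sign} if there is $\eps\in\{1,-1\}$ such
that
\begin{equation}\label{eq:sign}
\eps\sum_{i,j}R(X_i,Y_i,X_j,Y_j)\geq0
\end{equation}
for all finite families $(X_i),(Y_i)$ in a tangent space. It is
\emph{nonpositive} if this holds with $\eps=1$ and \emph{nonnegative} if it holds
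with $\eps=-1$. The following is the main theorem of \cite{Duc}, where $M$ is
moreover assumed to be simply-connected.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a Riemannian symmetric space whose curvature operator has a fixed
sign, and let $p\in M$. There is a real L$^*$-algebra $L$, which is the
orthogonal sum of two closed subspaces $\fk$ and $\fp$, such that
\begin{enumerate}[(i)]
\item $\fk$ is an L$^*$-subalgebra and $\fp$ is isometric to $T_pM$;
\item $\fp$ generates a dense Lie subalgebra of $L$, and this subalgebra is
isomorphic to a Lie algebra of Killing fields on $M$.
\end{enumerate}
\end{theorem}

We say that the algebra built in the proof is \emph{associated to} $M$. It
depends only on $g$ and $R$ at $p$, so $M$ and its universal cover
$\widetilde M$ have the same algebra. Conversely, the algebra determines
$\widetilde M$.

\begin{theorem}[\cite{Duc}]\label{thm:invariant}
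Let $L=\fk\oplus\fp$ and $L'=\fk'\oplus\fp'$ be associated to $M$ and $M'$. If
some isomorphism of L$^*$-algebras $L\to L'$ maps $\fp$ onto $\fp'$, then the
universal covers of $M$ and $M'$ are isometric. In particular, $M$ and $M'$ are
locally isometric.
\end{theorem}

\subsection{Nonpositive and nonnegative curvature}
Given countably many pointed metric spaces $(M_i,o_i)$, their \emph{Hilbertian
product} $\prod^2_iM_i$ consists of the sequences $(x_i)$ with
$\sum d(x_i,o_i)^2<\infty$, and carries the $\ell^2$ distance. The infinite
dimensional factors that we shall meet are in Table~\ref{tab}. There, the
exponent $2$ indicates Hilbert--Schmidt operators for an algebra, and
Hilbert--Schmidt perturbations of the identity for a group (see \cite{dlH72}).

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Algebra&$\eps=1$&$\eps=-1$\\
\hline
$\mathfrak{gl}^2_\infty(\R)$&$GL^2_\infty(\R)/O^2(\infty)$
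 &$U^2(\infty)/SO^2(\infty)$\\
$\mathfrak{u}^{*2}(\infty)$&$U^{*2}(\infty)/Sp^2(\infty)$
 &$U^2(\infty)/Sp^2(\infty)$\\
$\mathfrak{u}^2(q,\infty)$&$U^2(q,\infty)/U^2(q)\times U^2(\infty)$
 &$U^2(q+\infty)/U^2(q)\times U^2(\infty)$\\
$\mathfrak{o}^2(q,\infty)$&$O^2(q,\infty)/O^2(q)\times O^2(\infty)$
 &$SO^2(q+\infty)/SO^2(q)\times SO^2(\infty)$\\
$\mathfrak{o}^{*2}(\infty)$&$O^{*2}(\infty)/U^2(\infty)$
 &$SO^2(\infty)/U^2(\infty)$\\
$\mathfrak{sp}^2_\infty(\R)$&$Sp^2_\infty(\R)/U^2(\infty)$
 &$Sp^2(\infty)/U^2(\infty)$\\
$\mathfrak{sp}^2(q,\infty)$&$Sp^2(q,\infty)/Sp^2(q)\times Sp^2(\infty)$
 &$Sp^2(q+\infty)/Sp^2(q)\times Sp^2(\infty)$\\
\hline
$\mathfrak{gl}^2_\infty(\C)$&$GL^2_\infty(\C)/U^2(\infty)$&$U^2(\infty)$\\
$\mathfrak{o}^2_\infty(\C)$&$O^2_\infty(\C)/O^2(\infty)$&$SO^2(\infty)$\\
$\mathfrak{sp}^2_\infty(\C)$&$Sp^2_\infty(\C)/Sp^2(\infty)$&$Sp^2(\infty)$\\
\hline
\end{tabular}
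\medskip
\caption{Noncompact simple L$^*$-algebras and their two symmetric spaces
($1\leq q\leq\infty$).}\label{tab}
\end{table}

\begin{theorem}[\cite{Duc}]\label{thm:class}
Let $M$ be a separable simply-connected Riemannian symmetric space satisfying
\eqref{eq:sign}. Then $M$ is isometric to $\mathcal H\times\prod^2_iM_i$, where
$\mathcal H$ is a Hilbert space and the $M_i$ are irreducible simply-connected
Riemannian symmetric spaces of the following kinds.
\begin{enumerate}[(i)]
\item If $\eps=1$, each $M_i$ is finite dimensional of noncompact type, or is
homothetic to a space in the second column of Table~\ref{tab}.
\item If $\eps=-1$, each $M_i$ is finite dimensional of compact type, or is
homothetic to the universal cover of a space in the third column.
\end{enumerate}
\end{theorem}

One says that $M$ has \emph{no Euclidean local de Rham factor} if
$\widetilde M$ is not the Riemannian product of a nonzero Hilbert space and
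another manifold.

\begin{theorem}[\cite{Duc}]\label{thm:nonpos}
Let $M$ be a separable Riemannian symmetric space. Assume that its curvature
operator is nonpositive and that it has no Euclidean local de Rham factor. Then
$M$ is simply-connected, and Theorem~\ref{thm:class} holds for $M$ with
$\mathcal H=\{0\}$.
\end{theorem}

\subsection{Comments}
The algebra $L$ is Duchesne's. Let $\fp$ be the space of infinitesimal
transvections at $p$. As in \cite[\S3.2]{Duc}, the Riemann tensor gives a scalar
product on $[\fp,\fp]$, and $\fk$ is the completion. The two easy inequalities
\eqref{eq:easy} also come from there. The difficulty is to define the bracket of
two elements of $\fk$, and here the proofs differ.

In \cite{Duc}, each element of $\fk$ is exponentiated to a group of isometries of
$T_pM$. Cartan's theorem turns these into local isometries of $M$. They are
continued along paths, made global by monodromy, and differentiated to give a
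Killing field. The L$^*$-identity is then checked case by case.

We replace this integration by the inequality $\|[U,V]\|\leq2c\|U\|\|V\|$ on
$[\fp,\fp]$, where $c^2$ bounds the absolute value of the sectional curvature.
It follows from Leibniz's formula and Lemma~\ref{lem:orbit}. It also justifies
the continuity of the bracket on $\fk\times\fk$, which the last step of the proof
in \cite{Duc} uses without an estimate. The L$^*$-identity requires no
computation: on $\fp$ it is the definition of the scalar product, and it passes
to commutators. Lemma~\ref{lem:orbit} itself is not new. It is a form of the
argument used by M.~G.~Krein \cite{Kre}, P.~D.~Lax \cite{Lax} and
J.~Dieudonn\'e \cite{Die} for symmetrizable operators.

The proof of Theorem~\ref{thm:main} is complete at the end of
Section~\ref{sec:construction}. Section~\ref{sec:class} deduces the three other
theorems. It follows the plan of \cite{Duc}, and Theorems~\ref{thm:class}
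and~\ref{thm:nonpos} rely, as they do there, on the classification of
L$^*$-algebras. Two steps are shorter. We apply Cartan's duality before
decomposing into ideals, so that involutions of compact L$^*$-algebras need not
be studied. We also obtain simple connectedness from a Jacobi field, without
CAT(0) geometry.

For Hermitian and related spaces, there is another approach through Jordan
triples; see the work of W.~Kaup \cite{Kau} and C.-H.~Chu \cite{Chu}.

\section{L$^*$-algebras}

\subsection{Definitions}

\begin{defi}\label{def:L}
A real \emph{L$^*$-algebra} is a real Hilbert space $L$ with a continuous Lie
bracket and a map $A\mapsto A^*$ such that
\begin{equation}\label{eq:L}
\langle[A,B],C\rangle=\langle B,[A^*,C]\rangle\qquad(A,B,C\in L).
\end{equation}
\end{defi}

L$^*$-subalgebras and ideals are required to be closed and stable under $*$.
Isomorphisms preserve the bracket, the scalar product and $*$. A nonabelian
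L$^*$-algebra is \emph{simple} if its only ideals are $\{0\}$ and itself.

\begin{rema}
The identity \eqref{eq:L} on a pre-Hilbert Lie algebra does not ensure that the
completion is a Lie algebra. For instance, it holds for continuous maps
$[0,1]\to\mathfrak{so}(3)$, with the $L^2$ scalar product and $A^*=-A$, although
the pointwise bracket is unbounded. See \cite[Appendix~B]{KKLN} for the same
phenomenon in Kac--Moody theory.
\end{rema}

\subsection{Bounded orbits}
Our bound for the bracket will come from the next lemma, in which $D$ is not
assumed to be continuous.

\begin{lemm}\label{lem:orbit}
Let $E$ be a real pre-Hilbert space, let $D\colon E\to E$ be a skew-symmetric
linear map and let $v\in E$. If the sequence $(D^nv)_{n\geq0}$ is bounded, then
$\|Dv\|\leq\|v\|$.
\end{lemm}

\begin{proof}
Put $a_n=\|D^nv\|$. For $n\geq1$,
\[
a_n^2=-\langle D^{n-1}v,D^{n+1}v\rangle\leq a_{n-1}a_{n+1}
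\leq\Big(\frac{a_{n-1}+a_{n+1}}2\Big)^2 .
\]
Thus $(a_n)$ is convex, and $a_n\geq a_0+n(a_1-a_0)$. Since it is bounded,
$a_1\leq a_0$.
\end{proof}

\section{Construction of the L$^*$-algebra}\label{sec:construction}

\subsection{Killing fields}
Let $(M,g)$ be a Riemannian symmetric space and let $p\in M$. Denote by $\fp$ the
space of Killing fields whose covariant derivative vanishes at $p$, and by
$\fh=[\fp,\fp]$ the space of finite sums of brackets of such fields. The only
geometry we need is the textbook description of the curvature of $M$
\cite[Theorems XIII.4.4, XIII.4.6 and XIII.5.8]{Lan}.
\begin{itemize}
\item[(K1)] Evaluation at $p$ is a linear bijection $\fp\to T_pM$. We use it to
identify these spaces.
\item[(K2)] The fields of $\fh$ vanish at $p$, and $[\fh,\fp]\subseteq\fp$.
\item[(K3)] $R(X,Y,Z,T)=g([Z,[X,Y]],T)$ for $X,Y,Z,T\in\fp$.
\end{itemize}
(The surjectivity of the exponential map, which is part of the definition in
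\cite{Lan}, is not needed for these facts \cite[Remark~3.8]{Nee}.)

By (K2) and the Jacobi identity, $[\fh,\fh]\subseteq\fh$. The Lie algebra of
Killing fields generated by $\fp$ is therefore
\[\fg=\fh\oplus\fp.\]
Moreover, $\fh$ acts faithfully on $\fp$. Indeed $[X,U](p)=(\nabla_XU)(p)$ for
$U\in\fh$ and $X\in\fp$, and a Killing field, being a Jacobi field along each
geodesic, is determined by its value and its covariant derivative at one point.

\subsection{A bound for the bracket}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The scalar product.} For $U=\sum_i[X_i,Y_i]$ and $V=\sum_j[Z_j,T_j]$ in
$\fh$, put
\[
\langle U,V\rangle=\eps\sum_{i,j}R(X_i,Y_i,Z_j,T_j)=\eps\sum_jg([Z_j,U],T_j).
\]
The last expression does not depend on the way $U$ is written, and the middle one
is symmetric. We thus have a well-defined symmetric bilinear form, which is
nonnegative by \eqref{eq:sign}. Extend it to $\fg$ by taking $g$ on $\fp$ and
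$\fh\perp\fp$. By definition,
\begin{equation}\label{eq:def}
\langle[X,Y],U\rangle=\eps\langle Y,[X,U]\rangle\qquad(X,Y\in\fp,\ U\in\fh).
\end{equation}
Since $R$ is a continuous $4$-linear form on $T_pM$, there is $c>0$ such that
$|R(X,Y,X,Y)|\leq c^2\|X\|^2\|Y\|^2$. This is the first of the inequalities
\begin{equation}\label{eq:easy}
\|[X,Y]\|\leq c\|X\|\|Y\|,\qquad\|[U,X]\|\leq c\|U\|\|X\|,
\end{equation}
and the second follows from it by \eqref{eq:def} and Cauchy--Schwarz. As $\fh$
acts faithfully on $\fp$, the second inequality shows that the form is positive
definite.

\smallskip
\emph{Adjoints.} For $X\in\fp$, the operator $\ad X$ exchanges $\fh$ and $\fp$,
so \eqref{eq:def} says that it has adjoint $\eps\ad X$ on $\fg$. The commutator
of two symmetric operators, or of two skew-symmetric ones, is skew-symmetric.
Hence $\ad U$ is skew-symmetric for every $U\in\fh$, and \eqref{eq:L} holds on
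$\fg$ with $(U+X)^*=-U+\eps X$.

\smallskip
\emph{The bracket on $\fh$.} Let $U\in\fh$ have norm $1/(2c)$, and put
$D=\ad U$. By \eqref{eq:easy}, $D$ has norm at most $1/2$ on $\fp$. For
$X,Y\in\fp$, Leibniz's formula then gives
\[
\|D^n[X,Y]\|=\Big\|\sum_{k=0}^n\binom nk[D^kX,D^{n-k}Y]\Big\|
\leq\sum_{k=0}^n\binom nk\frac{c\|X\|\|Y\|}{2^n}=c\|X\|\|Y\|.
\]
Each $V\in\fh$ is a finite sum of such brackets, so $(D^nV)$ is bounded.
Lemma~\ref{lem:orbit} yields $\|DV\|\leq\|V\|$. By homogeneity,
\begin{equation}\label{eq:key}
\|[U,V]\|\leq2c\|U\|\|V\|\qquad(U,V\in\fh).
\end{equation}

\smallskip
\emph{Completion.} Let $\fk$ be the completion of $\fh$, so that
$L=\fk\oplus\fp$ is the completion of $\fg$. The bracket of $\fg$ is bounded by
\eqref{eq:easy} and \eqref{eq:key}, and $*$ is a linear isometry. Both extend to
$L$, and the Lie algebra identities and \eqref{eq:L} persist by continuity. The
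subspace $\fk$ is the closure of a $*$-stable subalgebra and $\fp$ is isometric
to $T_pM$, which gives (i). The subalgebra generated by $\fp$ is $\fg$, which
gives (ii).
\end{proof}

\begin{rema}
The faithful action on $\fp$ identifies $\fh$ with the span of the operators
$Z\mapsto[[X,Y],Z]$, which are given by (K3). So $L$ depends only on $g$ and $R$
at $p$, as announced. When $R=0$ both signs are allowed, and we choose $\eps=1$.
\end{rema}

\section{Classification}\label{sec:class}

\subsection{Isometries}
We recall some standard facts. A Riemannian symmetric space is geodesically
complete and satisfies $\nabla R=0$
\cite[Propositions XIII.5.2 and XIII.6.2]{Lan}. It is homogeneous: join two
points by a broken geodesic and compose the symmetries at the midpoints of the
pieces. As small closed balls are complete, it is then a complete metric space.
A totally geodesic map defined on a connected manifold, for instance a local
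isometry, is determined by its value and its differential at one point.

The next statement is the Cartan--Ambrose--Hicks theorem for symmetric spaces;
see \cite[\S3.1]{Duc}, and \cite{Klo} for Banach manifolds. We include the usual
argument.

\begin{prop}\label{prop:CAH}
Let $N,N'$ be the universal covers of two Riemannian symmetric spaces. Every
surjective linear isometry $\varphi\colon T_xN\to T_{x'}N'$ which preserves the
Riemann tensors is the differential of an isometry $N\to N'$.
\end{prop}

\begin{proof}
The two symmetric spaces are homogeneous, so there is $r>0$ such that all balls
of radius $r$ in $N$ and $N'$ are normal. Use parallel transport to write the
Jacobi equation along $t\mapsto\exp_x(tX)$ in $T_xN$. Since $\nabla R=0$, its
coefficients are constant and are given by $R$ at $x$. Hence the pull-back of the
metric by $\exp_x$ depends only on $g$ and $R$ at $x$, and
$\exp_{x'}\circ\,\varphi\circ\exp_x^{-1}$ is an isometry $B(x,r)\to B(x',r)$.

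For the same reason, every germ at $y\in N$ of a local isometry to $N'$ extends
to $B(y,r)$. It therefore extends, in a unique way, to any ball of radius $r/2$
which contains $y$. This means that the space of all such germs is a covering
space of $N$. As $N$ is simply-connected, the germ defined by $\varphi$ extends
to a local isometry $N\to N'$. Likewise $\varphi^{-1}$ gives a local isometry
$N'\to N$. Each of the two compositions fixes a point with differential $\Id$,
and so is the identity.
\end{proof}

Taking $\varphi=-\Id$, we see that $N$ is itself symmetric.

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
The isomorphism restricts to a linear isometry of $\fp$ onto $\fp'$, which
preserves the Riemann tensors by (K3). Apply Proposition~\ref{prop:CAH}.
\end{proof}

\subsection{Hilbertian products}

\begin{lemm}\label{lem:product}
Let $(M,p)$ and $(M_0,o_0),(M_1,o_1),\dots$ be countably many pointed
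simply-connected Riemannian symmetric spaces. Assume that $T_pM$ is the
Hilbertian sum of the spaces $\fp_i=T_{o_i}M_i$, and that the Riemann tensor of
$M$ at $p$ is the sum of those of the $M_i$. Then $M$ is isometric to
$\prod^2_iM_i$. Moreover, $M$ is the Riemannian product of $M_0$ and another
manifold.
\end{lemm}

\begin{proof}
Put $P_n=M_0\times\dots\times M_n$ and $\fq_n=\fp_0\oplus\dots\oplus\fp_n$. By
Proposition~\ref{prop:CAH}, some isometry $s$ of $M$ fixes $p$ and has
differential $-\Id$ on $\fq_n$ and $\Id$ on $\fq_n^\perp$. Let $N$ be the
component of $p$ in its fixed point set. Since $s$ is linear in normal
coordinates at each fixed point, $N$ is a totally geodesic submanifold with
$T_pN=\fq_n^\perp$. Its Riemann tensor is thus the restriction of $R$. It is
symmetric because $\sigma_x$ commutes with $s$ for $x\in N$.
Proposition~\ref{prop:CAH} now gives an isometry $P_n\times\widetilde N\to M$
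whose differential at the base point is the identity. This proves the last
assertion, and also the first one if the family is finite.

By restriction we get totally geodesic, distance-preserving maps
$f_n\colon P_n\to M$. Comparing differentials at the base point shows that
$f_{n+1}$ extends $f_n$. The space $\prod^2_iM_i$ is the completion of
$\bigcup_nP_n$ and $M$ is complete. So the $f_n$ extend to an isometry from
$\prod^2_iM_i$ onto the closure $F$ of $\bigcup_nf_n(P_n)$.

The set $F$ contains $\exp_p(\fq_n)$ for every $n$, hence it contains a ball
$B(p,r)$. Each $x\in f_n(P_n)$ is the image of $p$ under a product of symmetries
at points of $f_n(P_n)$. These symmetries preserve $f_m(P_m)$ for all $m\geq n$,
so they preserve $F$, and $B(x,r)\subseteq F$. Such balls cover $F$. Thus $F$ is
open and closed, and $F=M$.
\end{proof}

\subsection{Simple ideals}
We quote the structure theory of L$^*$-algebras
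\cite{Sch60,Sch61,Bal,dlH71,Uns} in the following form.
\begin{itemize}
\item[(S1)] A separable real L$^*$-algebra is the Hilbertian sum of its center
and of countably many simple ideals.
\item[(S2)] Up to isomorphism and rescaling of the scalar product, a separable
simple real L$^*$-algebra with $*\neq-\Id$ is of one of two kinds. Either it is a
finite dimensional noncompact simple Lie algebra, where $-*$ is a Cartan
involution and $\langle A,B\rangle=\operatorname{trace}(\ad A\,\ad B^*)$. Or it
is in the first column of Table~\ref{tab}, with the operator adjoint and the
Hilbert--Schmidt scalar product.
\end{itemize}
Each algebra in (S2) comes with two classical symmetric spaces, one for each
$\eps\in\{1,-1\}$. Their tangent space is $\{X: X^*=X\}$ and their Riemann
tensor is $\eps\langle[Z,[X,Y]],T\rangle$. In finite dimension, they are an
irreducible space of noncompact type and its compact dual
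\cite[Chapter~V]{Hel}. In infinite dimension, they are the two homogeneous spaces
in the same row of Table~\ref{tab}, with a suitable multiple of the
Hilbert--Schmidt metric \cite[Chapter~III]{dlH72}. For $\eps=1$ they are
simply-connected, by the polar decomposition.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $L=\fk\oplus\fp$ be associated to $M$. It is separable since $\fp$ is.
Multiply the bracket $\fp\times\fp\to\fk$ by $\eps$, keep the other brackets and
the scalar product, and put $(U+X)^*=-U+X$. We obtain an L$^*$-algebra $L^+$. It
is $L$ if $\eps=1$, and it is the real form $\fk\oplus i\fp$ of the
complexification of $L$ if $\eps=-1$. With the new bracket, (K3) reads
\begin{equation}\label{eq:Rplus}
R(X,Y,Z,T)=\eps\langle[Z,[X,Y]],T\rangle.
\end{equation}

By (S1), $L^+$ is the Hilbertian sum of its center $L_0$ and of simple ideals
$L_1,L_2,\dots$. Each $L_i$ is stable under $*$, so $L_i=\fk_i\oplus\fp_i$ with
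$\fk_i\subseteq\fk$ and $\fp_i\subseteq\fp$. Distinct ideals commute and
$[\fp,\fp]$ is dense in $\fk$, so $[\fp_i,\fp_i]$ is dense in $\fk_i$. It follows
that $L_0=\fp_0$, and that $\fp_i\neq\{0\}$ for $i\geq1$.

Thus (S2) applies to $L_i$ for $i\geq1$. Let $M_i$ be the universal cover of its
symmetric space of sign $\eps$. It is irreducible, since a Riemannian splitting
would split $L_i$ into two ideals. Let $M_0=\mathcal H$ be the Hilbert space
$\fp_0$. By \eqref{eq:Rplus}, $R$ is the sum of the Riemann tensors of the $M_i$,
and Lemma~\ref{lem:product} concludes the proof.
\end{proof}

\subsection{Nonpositive curvature}

\begin{proof}[Proof of Theorem~\ref{thm:nonpos}]
Apply the previous proof to $\widetilde M$, with $L^+=L$. By
Lemma~\ref{lem:product}, $\mathcal H$ is a Riemannian factor of $\widetilde M$.
So $\mathcal H=\{0\}$, which means that $L$ has trivial center.

The space $M$ is complete and has nonpositive sectional curvature. By the
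Cartan--Hadamard theorem \cite[Theorem IX.3.8]{Lan}, $\exp_p\colon T_pM\to M$ is
a covering map with invertible differential. Suppose that $\exp_p(X)=p$, and let
$U\in\fh$. Along $t\mapsto\exp_p(tX)$, the Killing field $U$ is a Jacobi field
which vanishes at $t=0$ and at $t=1$. As there are no conjugate points, its
derivative $(\nabla_XU)(p)$ vanishes, that is, $[X,U]=0$. Since $U$ is arbitrary,
\eqref{eq:def} gives $[X,\fp]=0$ as well. Hence $X$ is central, and $X=0$. The
covering has one sheet, so $M$ is simply-connected.
\end{proof}

\end{document}
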